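# The hyper-diffusive thermocline model without mixed or vertical diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao, Titi and Ziane proved global well-posedness for a planetary geostrophic model with horizontal hyper-diffusion. Their proof needs vertical diffusion and an artificial mixed term $\mu\Delta T_{zz}$. We remove both. The model is globally well posed for all $L^2$ data with horizontal hyper-diffusion alone, even if its order is lowered from four to the scaling-critical order three. With fourth-order hyper-diffusion and positive vertical diffusivity, the global attractor has dimension $O(G^{3/2})$ uniformly in $\mu\ge0$, and $O(G^{9/7})$ for fixed $\mu>0$, where $G$ is the size of the forcing. Both exponents are sharp for the Lyapunov dimension.

## 1. Introduction

Let $M\subset\mathbb R^2$ be a bounded smooth domain or the unit square. Put $I=(-h,0)$, $\Omega=M\times I$ and $\Sigma=\partial M\times I$. We write $\nabla$ for the horizontal gradient and $f=f_0+\beta x_2$ for the Coriolis parameter. The model of Cao, Titi and Ziane [CTZ], a variant of that of Samelson and Vallis [SV], is
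$$
\begin{gathered}
\nabla p+f\,\vec k\times v+\epsilon v=0,\qquad p_z+T=0,\qquad \nabla\cdot v+w_z=0,\\
T_t+v\cdot\nabla T+wT_z+\nabla\cdot q(T)-K_vT_{zz}=Q .
\end{gathered}\tag{1.1}
$$
Here $\epsilon,\lambda>0$ and
$$
q(T)=\lambda H\nabla DT-K_h\nabla T+\mu\nabla T_{zz},\qquad DT=\nabla\cdot(H^{\top}\nabla T),\qquad H=\begin{pmatrix}1&-f/\epsilon\\ f/\epsilon&1\end{pmatrix}.
$$
The boundary conditions are:

- $w=0$ and $T_z=-\gamma(T-T^*)$ at $z=0$, where $T^*=T^*(x)$ is given;
- $w=0$ and $T_z=0$ at $z=-h$;
- $v\cdot n=0$, which forces $H^\top\nabla T\cdot n=0$, and $q(T)\cdot n=0$ on $\Sigma$.

In [CTZ], $\gamma$ is written $\alpha/K_v$.

### Previous results

For $K_h,K_v,\mu,\gamma>0$, [CTZ] proves global well-posedness of weak and strong solutions and the existence of a finite-dimensional global attractor. The authors call $\mu\Delta T_{zz}$ "a crucial term for our rigorous mathematical analysis", and note that the numerical computations for the model omit it.

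Their dimension bound, as printed in the arXiv version, is $O(G_0^7)$ with $G_0=1+\|Q\|_{L^2}+\|T^*\|_{H^1}$. It becomes $O(G_0^4)$ if their $R_a$ is read as the absorbing radius rather than its square. To my knowledge these remain the best results for (1.1).

Related results concern different systems. The planetary geostrophic model with eddy viscosity is treated in [CT1, BL], and Salmon's non-hydrostatic model in [CT2], all with full heat diffusion. For the primitive equations with horizontal, hyperviscous or fractional dissipation, see [CLT, Hu, LT].

### What is new

| | [CTZ] | This paper |
|---|---|---|
| Unique weak solutions, global strong solutions | $K_h,K_v,\mu>0$ | $K_h,K_v,\mu\ge0$ |
| Order of hyper-diffusion (weak solutions) | $4$ | any order in $[3,4]$ |
| Limit $K_v,\mu\to0$ | not treated | strong convergence, with a rate in a weaker norm |
| Attractor dimension, $\mu=0$ | not treated | $O(G_0^{3/2})$ |
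| Attractor dimension, $\mu>0$ | $O(G_0^7)$ as printed | $O(G_0^{9/7})$ |
| Lower bounds | none | matching for the Lyapunov dimension, linear for the Hausdorff dimension |

The obstacle when $\mu=0$ is the term $w[\chi]T_z$ in the equation for a difference $\chi$ of two solutions. We estimate $\chi$ with one vertical derivative fewer than the solutions have. The cancellation (3.4) below makes the transport term harmless in that norm.

Losing a vertical derivative in uniqueness proofs is an idea from the anisotropic Navier–Stokes equations [I] and from $z$-weak solutions of the primitive equations [BGMR]. We also use the skew-flux form of advection (cf. [G]) and frequency splitting for orthonormal families (cf. [R]).

## 2. Setting and statements

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$.

**Horizontal operator.** Let $W=\{u\in H^2(M):H^\top\nabla u\cdot n=0\text{ on }\partial M\}$. Then
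$$\|u\|_{H^2}\le C(\|Du\|_{L^2}+\|u\|_{L^2}),\qquad u\in W. \tag{2.1}$$
Since $D=\Delta-(\beta/\epsilon)\partial_1$, this is the classical oblique-derivative estimate when $M$ is smooth.

For the square, let $g$ be a smooth vector field with $H^\top g\cdot n=0$. On each side $g$ is parallel to a fixed smooth unit field, so
$$2\int_M\det\nabla g=\oint (g_1\,dg_2-g_2\,dg_1)=O\big(\|g\|^2_{L^2(\partial M)}\big).$$
Expanding $H^\top g$ in sine–cosine series extends this bound to $g\in H^1$. Take $g=\nabla u$ and use $|\nabla^2u|^2=|\Delta u|^2-2\det\nabla^2u$. The trace and interpolation inequalities then give (2.1).

Let $\mathcal L\ge0$ be the self-adjoint operator of the closed form $\int_M|Du|^2$ on $W$. For $3/2\le s\le2$ put $W_s=\operatorname{dom}\mathcal L^{s/4}$. By interpolation, $W_s\subset H^s(M)$. We allow the hyper-diffusion $\lambda\mathcal L^{s/2}$, of order $2s$. The case $s=2$ is (1.1).

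**Vertical operator.** On $H^1(I)$ let
$$b(\phi,\psi)=\int_I\phi'\psi'+\gamma\phi(0)\psi(0).$$
Its operator is $B=-\partial_z^2$ with $\phi'(-h)=0=\phi'(0)+\gamma\phi(0)$. Denote its orthonormal eigenfunctions by $e_n$ and its eigenvalues by $b_n$, $n\ge1$.

Put $\Lambda=1+B$. Let $Z^r$ be the Hilbert space with norm $|\phi|_r=\|\Lambda^{r/2}\phi\|_{L^2(I)}$, and set
$$\|u\|_{\sigma,r}=\|u\|_{H^\sigma(M;Z^r)} .$$
We use the Hilbert-valued versions of the interpolation and trace inequalities on $M$, of $H^{1/2}\subset L^4$ and $H^{3/2}\subset L^\infty$, and of Agmon's inequality $\|u\|_{L^\infty}^2\le C\|u\|_{L^2}\|u\|_{H^2}$.

**Diffusion and forcing.** For $Q\in L^2(\Omega)$ and $T^*\in H^1(M)$ define
$$
a(u,\psi)=\lambda(\mathcal L^{s/4}u,\mathcal L^{s/4}\psi)+K_h(\nabla u,\nabla\psi)+\int_M\big[K_v\,b(u,\psi)+\mu\, b(\nabla u,\nabla\psi)\big],
$$
$$
F(\psi)=(Q,\psi)+\gamma\int_{z=0}\big[K_vT^*\psi+\mu\nabla T^*\cdot\nabla\psi\big].
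$$
Terms with a zero coefficient are omitted. Let $V$ be the space of $u\in L^2(I;W_s)$ with $\|u\|_V^2:=\|u\|^2+a(u,u)<\infty$, and let $A$ be the operator of $a$. Then $\|u\|_{s,0}\le C\|u\|_V$. We measure the forcing by $G=\|F\|_{V'}$, which satisfies
$$G^2\le\|Q\|^2+\gamma(K_v+\mu)\|T^*\|_{H^1}^2. \tag{2.2}$$

Expansion in the $e_n$ splits $a$ into forms on $W_s$ whose operators have compact resolvent. Hence $L^2(\Omega)$ has an orthonormal basis $\{\varphi_j\}$ of joint eigenfunctions of $A$ and $B$. It lies in
$$\mathcal T=\operatorname{span}\{u(x)e_n(z):u\in W_s,\ n\ge1\}$$
and is also orthogonal in $V$. Let $\Pi_m$ be the orthogonal projection onto the span of $\varphi_1,\dots,\varphi_m$.

**Velocity.** The vertical mean of $v$ vanishes, as one sees by testing the averaged momentum equation with it. Let $\Gamma$ be the inverse of $-\partial_z^2$ on $I$ with Dirichlet conditions, and let $\mathsf P=\epsilon H^\top/(\epsilon^2+f^2)$. The first line of (1.1) is solved by
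$$p=\partial_z\Gamma T,\qquad \Psi[T]=-\mathsf P\nabla\Gamma T,\qquad v[T]=\partial_z\Psi[T],\qquad w[T]=-\nabla\cdot\Psi[T].$$
Define
$$N(U,T,\psi)=-\int_\Omega\Big[T\,\partial_z\big(\Psi[U]\cdot\nabla\psi\big)+\psi_z\,\Psi[U]\cdot\nabla T\Big].$$
By Lemma 1(iv) below, this is the weak form of $v[U]\cdot\nabla T+w[U]T_z$.

A **weak solution** is a weakly continuous map $T:[0,\infty)\to L^2(\Omega)$, with $T\in L^2(0,\tau;V)$ for every $\tau$, such that
$$\frac d{dt}(T,\psi)+a(T,\psi)+N(T,T,\psi)=F(\psi)\qquad\text{for all }\psi\in\mathcal T \tag{2.3}$$
in the sense of distributions. For $s=2$ and positive coefficients, this class contains the weak solutions of [CTZ].

**Theorem A.** *Let $3/2\le s\le2$, $K_h,K_v,\mu,\gamma\ge0$, $Q\in L^2(\Omega)$ and $T^*\in H^1(M)$.*

*(a) For every $T_0\in L^2(\Omega)$ there is exactly one weak solution with $T(0)=T_0$. It belongs to $C([0,\infty);L^2)$, and*
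$$\|T(t)\|^2+2\int_0^ta(T,T)=\|T_0\|^2+2\int_0^tF(T). \tag{2.4}$$

*(b) Let $\tilde T$ be the solution with datum $\tilde T_0$ and with $(K_v,\mu)$ replaced by $(K_v+\kappa,\mu+\nu)$, where $\kappa,\nu\ge0$. Then $\chi=\tilde T-T$ satisfies*
$$\sup_{[0,\tau]}\|\chi\|_{0,-1}^2+\int_0^\tau\|\Lambda^{-1/2}\chi\|_V^2\le C_*\big(\|\chi(0)\|_{0,-1}^2+\kappa+\nu\big). \tag{2.5}$$
*The constant $C_*$ depends only on $\tau,\Omega,\epsilon,f,\lambda,s$ and on upper bounds for $\|T_0\|$, $\|\tilde T_0\|$, $\|Q\|$, $\|T^*\|_{H^1}$ and $\gamma(K_v+\kappa+\mu+\nu)$.*

*(c) If $\tilde T_0\to T_0$ in $L^2$ and $\kappa,\nu\to0$, then $\tilde T\to T$ in $C([0,\tau];L^2)$.*

In particular, for fixed data and $K_v,\mu\to0$, the pressure converges in $L^\infty_tL^2$ and the horizontal velocity in $L^2_tL^2$, both at the rate $(K_v+\mu)^{1/2}$.

The exponent $s=3/2$ is critical. On $\mathbb R^2\times I$, with constant $f$ and hyper-diffusion only, the unforced equation is invariant under $T\mapsto r^{2s-2}T(rx,z,r^{2s}t)$. This multiplies the $L^2$ norm by $r^{2s-3}$.

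For the next two theorems we assume:

**(H)** $s=2$, $T^*\in W$, and there is $g^*\in L^2(M)$ with $\int_M(\lambda DT^*Du+K_h\nabla T^*\cdot\nabla u)=\int_Mg^*u$ for all $u\in W$.

This holds under the assumptions of [CTZ], namely $T^*\in H^4(M)$ satisfying the two lateral boundary conditions.

**Theorem B.** *Assume (H), and let $K_h,K_v,\mu,\gamma\ge0$ and $T_0\in V$. If $K_v=0$, assume also that $\partial_zT_0,\partial_zQ\in L^2$. Then, for every $\tau$,*
$$T\in C([0,\tau];V)\cap L^2(0,\tau;H^2(M;Z^1)),\qquad T_t,\ A(T-T^*)\in L^2(0,\tau;L^2).$$
*These norms are bounded uniformly when $\|T_0\|_V+\|\partial_zT_0\|$ is bounded.*

Let $S(t)$ be the solution semigroup and let $X=L^2(M;Z^{-1})$. Section 6 constructs the global attractor $\mathcal A$ and the linearized evolution $S'(t,T_0)$ on $X$. Put
$$q_m=\limsup_{t\to\infty}\frac1t\log\sup_{T_0\in\mathcal A}\|\wedge^mS'(t,T_0)\|,\qquad d_L=\min\{m:q_m<0\}.$$
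Up to rounding, $d_L$ is the Lyapunov dimension. The Hausdorff and fractal dimensions, $\dim_H$ and $\dim_F$, are taken in $L^2(\Omega)$.

**Theorem C.** *Assume (H), $K_v,\gamma>0$ and $K_h,\mu\ge0$.*

*(a) The semigroup has a compact global attractor $\mathcal A\subset L^2(\Omega)$, bounded in $V$, and*
$$\dim_F\mathcal A+d_L\le C(1+G)^{3/2}.$$
*The constant is independent of $Q$, $T^*$ and $\mu$. For $\mu>0$ the left side is also at most $C_\mu(1+G)^{9/7}$.*

*(b) Fix the domain and the coefficients. For every large $R$ there is a smooth $Q=Q(z)$ such that, with $T^*=0$, one has $G\asymp R$ and*
$$\dim_H\mathcal A\ge cG,\qquad d_L\ge\begin{cases}cG^{3/2},&\mu=0,\\ cG^{9/7},&\mu>0.\end{cases}$$

The hypothesis $K_v>0$ cannot be dropped from Theorem C. If $K_v=0$ and $Q=T^*=0$, every profile $T(z)\in L^2(I)$ is stationary, so there is no compact attractor.

We do not close the gap between the bounds for $\dim_H\mathcal A$, and we make no claim for $s<3/2$. We also do not treat the original no-flux condition of [SV], which differs from $q(T)\cdot n=0$ when $f\neq0$.

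## 3. The nonlinear term

Constants in this section depend only on $\Omega,\epsilon,f$. For functions on $I$,
$$
\begin{gathered}
\|\phi\|_{H^1}\le|\phi|_1,\qquad |g\phi|_1\le C\|g\|_{H^1}|\phi|_1,\\
\|\Gamma u\|_{H^1}\le C|u|_{-1},\qquad \|\Gamma u\|_{H^2}\le C|u|_0 .
\end{gathered}\tag{3.1}
$$
The second inequality follows from $H^1(I)\subset L^\infty(I)$. For the third, note that $\|(\Gamma u)'\|_{L^2}^2=\int_Iu\,\Gamma u\le|u|_{-1}|\Gamma u|_1$ and that $\Gamma u$ vanishes at both endpoints.

**Lemma 1.** *Let $U,T\in H^{3/2}(M;Z^0)$ and $\psi\in H^{3/2}(M;Z^1)$. Write $\Psi,v,w$ for $\Psi[U],v[U],w[U]$.*

*(i) One has*
$$|N(U,T,\psi)|\le C\|U\|_{1,-1}\|T\|_{1,0}\|\psi\|_{3/2,1}, \tag{3.2}$$
$$|N(U,T,\psi)|\le C\|U\|_{3/2,-1}\big(\|T\|_{1/2,0}\|\psi\|_{1,1}+\|T\|_{3/2,0}\|\psi\|_{0,1}\big). \tag{3.3}$$

*(ii) If $T\in H^{3/2}(M;Z^1)$, then $N(U,T,\psi)=-N(U,\psi,T)$.*

*(iii) If $\phi\in H^{3/2}(M;Z^2)$, then*
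$$N(U,B\phi,\phi)=-\int_Mb(\phi,v\cdot\nabla\phi)-\int_\Omega\phi_z\,v\cdot\nabla\phi_z, \tag{3.4}$$
$$|N(U,B\phi,\phi)|\le C\|U\|_{3/2,0}\|\phi\|_{0,1}\|\phi\|_{3/2,1}. \tag{3.5}$$

*(iv) If $U\in L^2(I;W)$, then*
$$|N(U,T,\psi)|\le C\|U\|_{2,-1}\|T\|\,\|\psi\|_{3/2,1}. \tag{3.6}$$
*If also $T\in H^{3/2}(M;Z^1)$, then $N(U,T,\psi)=(v\cdot\nabla T+wT_z,\psi)$ and*
$$\|v\cdot\nabla T+wT_z\|\le C\|U\|_{2,0}\|T\|_{3/2,1}. \tag{3.7}$$

*Proof.* (i) By (3.1),
$$|N(U,T,\psi)|\le C\int_M|\nabla U|_{-1}\big(|T|_0|\nabla\psi|_1+|\nabla T|_0|\psi|_1\big)\,dx .$$
For (3.2), apply Hölder's inequality to the two terms with exponents $(2,4,4)$ and $(2,2,\infty)$. For (3.3), use $(4,4,2)$ in both.

(ii) Since $\Psi=0$ at $z=-h$ and $z=0$, integration by parts in $z$ gives
$$N(U,T,\psi)=\int_\Omega\Psi\cdot(T_z\nabla\psi-\psi_z\nabla T).$$

(iii) Substituting $B\phi=-\phi_{zz}$ in the definition of $N$ gives
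$$N(U,B\phi,\phi)=-\int_\Omega B\phi\;v\cdot\nabla\phi+\int_\Omega\Psi\cdot\big(\phi_{zz}\nabla\phi_z+\phi_z\nabla\phi_{zz}\big).$$
For a.e. $x$ we have $v\cdot\nabla\phi\in H^1(I)$, so the first term equals $-\int_Mb(\phi,v\cdot\nabla\phi)$. The last bracket is $\partial_z(\phi_z\nabla\phi_z)$, and one integration by parts gives (3.4). By (3.1), the right side of (3.4) is bounded by $C\int_M|\nabla U|_0|\phi|_1|\nabla\phi|_1$. Hölder's inequality with exponents $(4,2,4)$ gives (3.5).

(iv) Now $\Psi\cdot n=v\cdot n=0$ on $\Sigma$. Horizontal integration by parts gives
$$N(U,T,\psi)=-\int_\Omega T(v\cdot\nabla\psi+w\psi_z).$$
A further integration by parts gives the stated formula for regular $T$.

By (3.1), the norms of $v$ in $L^4(M;L^2(I))$ and of $w$ in $L^2(M;L^\infty(I))$ are at most $C\|U\|_{2,-1}$. The norm of $v$ in $L^4(M;H^1(I))$ is at most $C\|U\|_{2,0}$. Hölder's inequality gives (3.6) and (3.7). ∎

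## 4. Proof of Theorem A

**Existence.** Let $T_m$ solve the Galerkin system for (2.3) in the range of $\Pi_m$, with datum $\Pi_mT_0$. By Lemma 1(ii), $T_m$ satisfies (2.4). It is therefore global, and
$$\sup_{[0,\tau]}\|T_m\|^2+\int_0^\tau\|T_m\|_V^2\le C_\tau(\|T_0\|^2+G^2). \tag{4.1}$$

By (3.2), $|N(T_m,T_m,\varphi_j)|\le C_j\|T_m\|^{2/3}\|T_m\|_V^{4/3}$. Thus each coefficient $(T_m,\varphi_j)$ is bounded in $W^{1,3/2}(0,\tau)$. Along a subsequence, every coefficient converges locally uniformly and $T_m\rightharpoonup T$ in each $L^2(0,\tau;V)$. The limit is weakly continuous in $L^2$, and $T(0)=T_0$.

The embedding $H^{3/2}(M;Z^0)\subset H^1(M;Z^{-1})$ is a tensor product of compact embeddings, so it is compact. Hence $\|(1-\Pi_k)u\|_{1,-1}\le\varepsilon_k\|u\|_V$ with $\varepsilon_k\to0$. It follows that $T_m\to T$ strongly in $L^2(0,\tau;H^1(M;Z^{-1}))$.

By (3.2) we can pass to the limit in $N(T_m,T_m,\varphi_j)$, since the first argument converges strongly and the second weakly. This proves (2.3) for each $\varphi_j$. For $\psi\in\mathcal T$ we have $\Pi_m\psi\to\psi$ in $V\cap H^{3/2}(M;Z^1)$, so (2.3) holds for all of $\mathcal T$.

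**Admissible test functions.** Let $J$ be $\Lambda^{-1}$ or $J_\delta=(1+\delta B)^{-1}$. Let $u$ be a weak solution or a difference of two. We claim that its equation may be tested with $Ju$, the time derivative contributing $\frac12\frac d{dt}(u,Ju)$.

This is true for $J\Pi_mu$, because the coefficients of $u$ are absolutely continuous and $J$ is diagonal in the basis. For a.e. $t$ we have $\Pi_mu\to u$ in $V$, hence $J\Pi_mu\to Ju$ in $V\cap H^{3/2}(M;Z^1)$. By (3.3) and interpolation,
$$|N(T,T,J\Pi_mu)|\le C_J\|T\|_V\Big(\|T\|^{2/3}\|T\|_V^{1/3}\|u\|^{1/3}\|u\|_V^{2/3}+\|T\|_V\|u\|\Big).$$
The right side is integrable in time for every weak solution $T$. Dominated convergence proves the claim.

**Energy equality.** Let $T$ be any weak solution and test with $\phi=J_\delta T$, where $0<\delta\le1$. Then $T=\phi+\delta B\phi$. Put $E_\delta=\delta^{1/2}\Lambda^{1/2}J_\delta$. Lemma 1(ii) and (3.5) give
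$$|N(T,T,\phi)|=\delta|N(T,B\phi,\phi)|\le C\|T\|_V\,\|E_\delta T\|\,\|E_\delta T\|_V .$$

The eigenvalues $\delta^{1/2}(1+b_n)^{1/2}/(1+\delta b_n)$ of $E_\delta$ are at most $1$, and each tends to $0$ as $\delta\to0$. By dominated convergence, the time integral of the right side tends to $0$. Since $J_\delta\to1$ strongly on $L^2$ and on $V$, we obtain (2.4) for every $t$.

Thus $\|T(t)\|$ is continuous. Together with weak continuity, this gives $T\in C([0,\infty);L^2)$. It also follows that every weak solution obeys the bound (4.1).

**Stability and uniqueness.** Let $T,\tilde T$ be any weak solutions as in (b). Put $\phi=\Lambda^{-1}\chi$ and
$$y=\|\chi\|_{0,-1}=\|\phi\|_{0,1},\qquad d=\|\Lambda^{-1/2}\chi\|_V .$$
Then $\|\phi\|_{3/2,1}=\|\chi\|_{3/2,-1}\le Cd$.

The equation for $\tilde T$ is (2.3) with the following added on the left:
$$\mathcal E(\psi)=\kappa(\tilde T-T^*,B\psi)+\nu\big(\nabla(\tilde T-T^*),\nabla B\psi\big).$$
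Since $B\Lambda^{-1}$ is bounded, these terms do not affect the testing argument. Therefore
$$\frac12\frac d{dt}y^2+d^2=y^2-N(\tilde T,\chi,\phi)-N(\chi,T,\phi)-\mathcal E(\phi).$$

Since $\chi=\phi+B\phi$, Lemma 1(ii) and (3.5) give
$$|N(\tilde T,\chi,\phi)|\le C\|\tilde T\|_{3/2,0}\,y\,d .$$
By (3.3) and interpolation,
$$|N(\chi,T,\phi)|\le C\|T\|^{2/3}\|T\|_{3/2,0}^{1/3}\,y^{1/3}d^{5/3}+C\|T\|_{3/2,0}\,y\,d .$$
Next, $(\chi,B\phi)\ge\|B\phi\|^2$ and $(\nabla\chi,\nabla B\phi)\ge\|\nabla B\phi\|^2$. Writing $\tilde T=T+\chi$ and completing squares, we get
$$-\mathcal E(\phi)\le\frac\kappa4\|T-T^*\|^2+\frac\nu4\|\nabla(T-T^*)\|^2 .$$

Young's inequality now yields
$$\frac d{dt}y^2+d^2\le C\Big[1+\|\tilde T\|_{3/2,0}^2+(1+\|T\|^4)\|T\|_{3/2,0}^2\Big]y^2+C(\kappa+\nu)\|T-T^*\|_{1,0}^2 .$$
The time integrals of the bracket and of $\|T-T^*\|_{1,0}^2$ are controlled by (4.1) and (2.2). Gronwall's lemma proves (2.5). Taking $\kappa=\nu=0$ gives uniqueness.

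**Continuity in $L^2$.** Let $T_n$ be a sequence of solutions as in (c), with forms $a_n\ge a$ and forcings $F_n$. Let $t_n\to t$ in $[0,\tau]$. By (2.5) and (4.1), $T_n(t_n)\rightharpoonup T(t)$ in $L^2$ and $T_n\rightharpoonup T$ in $L^2(0,\tau;V)$. Also
$$|F_n(T_n)-F(T_n)|\le C(\kappa_n+\nu_n)^{1/2}a_n(T_n,T_n)^{1/2}.$$
The energy equalities and weak lower semicontinuity give
$$\limsup_n\|T_n(t_n)\|^2\le\|T_0\|^2+2\int_0^t\big[F(T)-a(T,T)\big]=\|T(t)\|^2 .$$
Hence $T_n(t_n)\to T(t)$ strongly. Since $T$ is continuous and the sequence $t_n$ was arbitrary, the convergence is uniform. ∎

## 5. Proof of Theorem B

By (H), $F(\psi)-a(T^*,\psi)=(Q^*,\psi)$ with $Q^*=Q-g^*$. We use Galerkin approximations of the form $T=T^*+\theta$, where $\theta$ lies in the range of $\Pi_m$ and $\theta(0)=\Pi_m(T_0-T^*)$. We omit the index $m$. The functions $\theta$, $\Lambda\theta$ and $A\theta$ are admissible tests.

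Note first that $N(T,T^*,\psi)=(v[T]\cdot\nabla T^*,\psi)$ and
$$\|v[T]\cdot\nabla T^*\|_{0,1}\le C\|T\|_{2,0}. \tag{5.1}$$
Testing with $\theta$ therefore bounds $\theta$ in $L^\infty(0,\tau;L^2)\cap L^2(0,\tau;V)$. As in Section 4, the approximations converge to the unique weak solution.

Next test with $\Lambda\theta$. By Lemma 1(ii) and (3.5),
$$|N(T,\theta,\Lambda\theta)|=|N(T,B\theta,\theta)|\le C\|T\|_{2,0}\|\theta\|_{0,1}\|\theta\|_{2,1}.$$
By (5.1), $|N(T,T^*,\Lambda\theta)|\le C\|T\|_{2,0}\|\theta\|_{0,1}$. The diffusion satisfies
$$a(\theta,\Lambda\theta)+\|\theta\|_{0,1}^2\ge c\|\theta\|_{2,1}^2+K_v\|B\theta\|^2.$$
If $K_v>0$, the last term controls $(Q^*,B\theta)$ by Young's inequality. If $K_v=0$, we use $|(Q^*,\Lambda\theta)|\le\|Q^*\|_{0,1}\|\theta\|_{0,1}$. In both cases
$$\frac d{dt}\|\theta\|_{0,1}^2+c\|\theta\|_{2,1}^2\le C(1+\|T\|_{2,0}^2)(1+\|\theta\|_{0,1}^2).$$
Hence $\int_0^\tau\|\theta\|_{2,1}^2$ is bounded.

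Finally test with $A\theta$. By (3.7),
$$\frac d{dt}a(\theta,\theta)+\|A\theta\|^2\le C(1+\|\theta\|_{2,1}^2)(1+\|\theta\|_V^2).$$
Gronwall's lemma bounds $\theta$ in $L^\infty(0,\tau;V)$ and $A\theta$ in $L^2(0,\tau;L^2)$. The equation and (3.7) then bound $\theta_t$ in $L^2(0,\tau;L^2)$. These bounds pass to the limit, and the last two imply $\theta\in C([0,\tau];V)$. ∎

## 6. Proof of Theorem C(a)

From now on (H) holds and $K_v,\gamma>0$. Then $b_n\asymp n^2$ and $a(u,u)\ge c\|u\|_V^2$. Constants $c,C$ are independent of the forcing. Constants $C_{\mathcal A}$ may depend on all the data.

### 6.1 The attractor

By (2.4), $\frac d{dt}\|T\|^2+c\|T\|_V^2\le CG^2$. So there is an absorbing ball in $L^2$.

A solution starting in this ball has uniformly bounded $V$-norm at some time in $(0,1)$. By Theorem B and uniqueness, it has uniformly bounded $V$-norm at time $1$. The embedding $V\subset L^2$ is compact and $S(t)$ is continuous. Therefore a global attractor exists [T, Theorem I.1.1], and it is bounded in $V$. Solutions on $\mathcal A$ are strong and satisfy
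$$\|T(t)\|\le CG,\qquad\int_0^t\|T\|_V^2\le CG^2(1+t). \tag{6.1}$$

### 6.2 Eigenvalues

Put $\rho=2$ if $\mu=0$ and $\rho=7/3$ if $\mu>0$. We claim that the eigenvalues $\omega_1\le\omega_2\le\cdots$ of $A$ satisfy
$$\omega_j\asymp j^{\rho-1}. \tag{6.2}$$

Neumann eigenvalues in two dimensions grow linearly. So every $k$-dimensional subspace of $W$ contains $u\ne0$ with $\|u\|_{H^1}^2\ge ck\|u\|_{L^2}^2$. By interpolation, also $\|u\|_{H^2}^2\ge ck^2\|u\|_{L^2}^2$.

Conversely, let $\mathcal U_k\subset C_c^\infty(M)$ be spanned by $k$ disjoint translates of a fixed bump, rescaled to diameter $\asymp k^{-1/2}$. On $\mathcal U_k$,
$$\|\nabla u\|_{L^2}^2\asymp k\|u\|_{L^2}^2,\qquad\|u\|_{H^2}^2\le Ck^2\|u\|_{L^2}^2. \tag{6.3}$$

By min–max, the $k$-th eigenvalue in the $n$-th vertical mode is comparable to $k^2+n^2$ if $\mu=0$, and to $k^2+kn^2$ if $\mu>0$. The number of eigenvalues below a large level $L$ is therefore comparable to $L$ in the first case and to $\sum_{k\le\sqrt L}\sqrt{L/k}\asymp L^{3/4}$ in the second. This proves (6.2).

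The eigenvalues increase with $\mu$. Hence the rest of this section also holds with $\rho=2$ for all $\mu\ge0$, with $c,C$ independent of $\mu$.

### 6.3 The trace estimate

Let $Y=\Lambda^{1/2}V$, with inner product $(\xi,\eta)_Y=a(\Lambda^{-1/2}\xi,\Lambda^{-1/2}\eta)$. Then $\|\xi\|_{2,-1}+\|\xi\|\le C\|\xi\|_Y$. For $T\in V$ put
$$\ell_T(\xi,\eta)=N(T,\xi,\Lambda^{-1}\eta)+N(\xi,T,\Lambda^{-1}\eta).$$
By (3.6), this form extends to $Y\times Y$ with norm at most $C\|T\|_V$. The linearized equation is
$$\langle\xi_t,\eta\rangle_X+(\xi,\eta)_Y+\ell_{T(t)}(\xi,\eta)=0,\qquad\eta\in Y. \tag{6.4}$$

Norms of $\mathbb R^m$-valued functions below use the Euclidean norm on $\mathbb R^m$. No constant depends on $m$.

**Lemma 2.** *Let $g=(g_1,\dots,g_m)$ satisfy $\|g\|_{H^2(M)}^2\le CE$, where $E\ge c$. Suppose that $\sum_j(\int_Mg_ju)^2\le C\|u\|_{L^2}^2$ for all $u\in L^2(M)$. Then*
$$\|g\|_{L^2}\le CE^{1/6},\quad\|g\|_{L^2(\partial M)}\le CE^{1/5},\quad\|g\|_{L^\infty}\le CE^{1/4},\quad\|g\|_{H^1}\le CE^{1/3}.$$

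*Proof.* Extend $g$ to $\mathbb R^2$ by an operator bounded on both $L^2$ and $H^2$. The two hypotheses persist. Split $g=g^\flat+g^\sharp$ into frequencies below and above $K\ge c$.

The value $g_j^\flat(x)$ is the inner product of $g_j$ with a function of $L^2$ norm $CK$ that does not depend on $j$. Thus $|g^\flat(x)|\le CK$ everywhere. Plancherel's theorem and the Cauchy–Schwarz inequality give
$$\|g^\sharp\|_{L^2}\le CK^{-2}E^{1/2},\qquad\|g^\sharp\|_{H^1}+\|g^\sharp\|_{L^\infty}\le CK^{-1}E^{1/2}.$$
The trace inequality then gives $\|g^\sharp\|_{L^2(\partial M)}\le CK^{-3/2}E^{1/2}$.

The choices $K=E^{1/6},E^{1/5},E^{1/4}$ yield the first three bounds. The fourth follows by interpolation. ∎

**Lemma 3.** *Let $\xi_1,\dots,\xi_m\in Y$ be orthonormal in $X$, and put $E=\sum_j\|\xi_j\|_Y^2$. Then $E\ge cm^\rho$ and*
$$\Big|\sum_j\ell_T(\xi_j,\xi_j)\Big|\le C\|T\|^{1/2}\|T\|_V^{1/2}E^{2/3}+C\|T\|_V\,m^{1/3}E^{1/2}. \tag{6.5}$$

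*Proof.* The functions $\Lambda^{-1/2}\xi_j$ are orthonormal in $L^2$. Hence $E\ge\omega_1+\dots+\omega_m\ge cm^\rho$, and in particular $m\le CE^{1/2}$.

By density and Gram–Schmidt we may assume $\xi_j\in\mathcal T$. Put $\phi=(\Lambda^{-1}\xi_j)_j$ and $\psi=(\Gamma\xi_j)_j$.

By (3.1), the maps $\xi\mapsto(\Lambda^{-1}\xi)(\cdot,z)$ and $\xi\mapsto(\Gamma\xi)(\cdot,z)$ are bounded from $X$ to $L^2(M)$ and from $Y$ to $H^2(M)$, uniformly in $z$. By Bessel's inequality, Lemma 2 applies to $\phi(\cdot,z)$ and $\psi(\cdot,z)$ for every $z\in\bar I$.

For $u=\phi_z$ or $u=\psi_z$, (3.1) gives $\|u\|^2\le Cm$ and $\|u\|_{2,0}^2\le CE$. Interpolation and $m\le CE^{1/2}$ then give
$$\|u\|_{L^2(I;L^4(M))}\le Cm^{3/8}E^{1/8},\qquad\|u\|_{1,0}\le CE^{3/8},\qquad\|\nabla u\|_{L^2(\Sigma)}\le CE^{7/16}. \tag{6.6}$$
In the same way, $\|\phi(\cdot,0)\|_{L^4}\le Cm^{3/8}E^{1/8}$.

Write $v=v[T]$. Use (3.4) and the definition of $N$, together with $v_z=\mathsf P\nabla T$ and $v\cdot n=0$. With summation over $j$ understood, $\sum_j\ell_T(\xi_j,\xi_j)=I_1+I_2+I_3$, where
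$$
\begin{aligned}
I_1&=\int_\Omega T\,\big(\mathsf P\nabla\psi_z\cdot\nabla\phi+\mathsf P\nabla\psi\cdot\nabla\phi_z\big),\\
I_2&=\int_\Omega\phi_z\big(\mathsf P\nabla\psi\cdot\nabla T-\mathsf P\nabla T\cdot\nabla\phi\big)-\gamma\int_{z=0}\phi\,v\cdot\nabla\phi,\\
I_3&=\int_\Omega(\nabla\cdot v)\,|\phi_z|^2 .
\end{aligned}
$$

Each term of $I_1$ pairs $\nabla u$ with $\nabla g$, where $u\in\{\phi_z,\psi_z\}$ and $g\in\{\phi,\psi\}$. Integrate by parts in $x$ to remove the derivative from $g$. The term is then bounded by
$$C\int_I\Big[\|T\|_{L^\infty}\big(\|u\|_{H^2}\|g\|_{L^2}+\|\nabla u\|_{L^2(\partial M)}\|g\|_{L^2(\partial M)}\big)+\|\nabla T\|_{L^2}\|\nabla u\|_{L^2}\|g\|_{L^\infty}\Big]dz,$$
where all norms are horizontal. Lemma 2, (6.6), Agmon's inequality and interpolation give
$$|I_1|\le C\|T\|^{1/2}\|T\|_V^{1/2}\big(E^{\frac12+\frac16}+E^{\frac7{16}+\frac15}+E^{\frac38+\frac14}\big)\le C\|T\|^{1/2}\|T\|_V^{1/2}E^{2/3}.$$

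Both $\|\nabla T\|_{L^2(I;L^4)}$ and $\sup_z\|v(\cdot,z)\|_{H^1(M)}$ are at most $C\|T\|_V$. Hence
$$|I_2|\le C\|T\|_V\,m^{3/8}E^{1/8}E^{1/3},\qquad|I_3|\le C\|T\|_V\,m^{3/4}E^{1/4}.$$
Since $m\le CE^{1/2}$, both are at most $C\|T\|_Vm^{1/3}E^{1/2}$. ∎

### 6.4 Differentiability

Lemma 3 with $m=1$ gives $|\ell_T(\xi,\xi)|\le\frac12\|\xi\|_Y^2+C_{\mathcal A}\|\xi\|_X^2$ for $T\in\mathcal A$. By the variational theory of linear parabolic equations, (6.4) defines operators $S'(t,T_0)$ on $X$, bounded uniformly in $T_0\in\mathcal A$.

Let $T,\tilde T$ be solutions on $\mathcal A$. Put $\chi=\tilde T-T$ and $r=\chi-S'(t,T_0)\chi(0)$. Then $r(0)=0$, and $r$ solves (6.4) with right side $-N(\chi,\chi,\Lambda^{-1}\eta)$. By (3.6), this right side is at most $C\|\chi\|_Y\|\chi\|\,\|\eta\|_Y$ in absolute value.

Moreover $\|\chi\|^2\le\|\chi\|_X\|\chi\|_{0,1}\le C_{\mathcal A}\|\chi\|_X$. The energy estimate for $r$ and (2.5) therefore give
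$$\|r(t)\|_X^2\le C_{\mathcal A,t}\,\sup_{[0,t]}\|\chi\|_X\int_0^t\|\chi\|_Y^2\le C_{\mathcal A,t}\|\chi(0)\|_X^3 .$$
Thus $S(t)$ is uniformly differentiable on the compact invariant set $\mathcal A\subset X$.

### 6.5 The dimension bound

By Liouville's formula, the logarithmic derivative of an $m$-volume under (6.4) is $-E-\sum_j\ell_T(\xi_j,\xi_j)$. Here $\xi_1,\dots,\xi_m$ is an $X$-orthonormal basis of the evolving subspace. By Lemma 3 and Young's inequality, this is at most
$$-cm^\rho+C\|T\|^{3/2}\|T\|_V^{3/2}+C\|T\|_V^2m^{2/3}.$$
Average in time using (6.1). Since $G^2m^{2/3}\le\varepsilon m^2+C_\varepsilon G^3$, we obtain
$$q_m\le-c_1m^\rho+C_1G^3\qquad\text{for all }m. \tag{6.7}$$

We use the Constantin–Foias–Temam theorem [T, §V.3]. If a semigroup is uniformly differentiable on a compact invariant subset of a Hilbert space, with bounded differentials, and $q_m<0$, then that set has fractal dimension at most
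$$m\max_{j\le m}\big(1+(q_j)_+/|q_m|\big).$$
Take the least $m$ with $c_1m^\rho\ge2C_1(1+G)^3$. Then $d_L\le m\le C(1+G)^{3/\rho}$, and the fractal dimension of $\mathcal A$ in $X$ is at most $2m$.

It remains to pass from $X$ to $L^2$. For the strong solutions in §6.4, Lemma 1(iv) and Agmon's inequality give
$$\frac12\frac d{dt}\|\chi\|^2+a(\chi,\chi)=-\big(v[\chi]\cdot\nabla T+w[\chi]T_z,\chi\big)\le C\|T\|_{H^1(\Omega)}\|\chi\|_{2,0}^{3/2}\|\chi\|^{1/2}.$$
Hence $\frac d{dt}\|\chi\|^2\le C_{\mathcal A}\|\chi\|^2$. Together with (2.5), this yields
$$\|\chi(1)\|^2\le C_{\mathcal A}\int_0^1\|\chi\|^2\le C_{\mathcal A}\int_0^1\|\chi\|_Y^2\le C_{\mathcal A}\|\chi(0)\|_X^2 .$$
So $S(1)$ is a Lipschitz map from $(\mathcal A,\|\cdot\|_X)$ onto $(\mathcal A,\|\cdot\|)$. Therefore $\dim_F\mathcal A\le2m$. ∎

## 7. Proof of Theorem C(b)

Following Babin and Vishik [BV], we linearize at an unstable equilibrium. Rotation makes the linearization non-self-adjoint, so we compare it with its symmetric part. All spaces in the spectral argument are complexified.

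For real $\vartheta\in L^2(I)$ and $R\ge1$ let
$$L_\vartheta\xi=-A\xi-R\,\vartheta\,w[\xi].$$
We have $\|\vartheta w[\xi]\|\le C\|\vartheta\|_{L^2}\|\xi\|_V$. Hence $L_\vartheta$ has compact resolvent, and any finite system of its eigenvalues depends continuously on $\vartheta\in L^2(I)$ [Kat, §IV.3.5]. Eigenvalues are counted with algebraic multiplicity. We write $L_1$ for the case $\vartheta\equiv1$.

**Lemma 4.** *For large $R$, the operator $L_1$ has a finite system of at least $cR^{3/\rho}$ eigenvalues whose real parts have positive sum. At least $cR$ of them have positive real part.*

*Proof. Step 1: the symmetric part.* Write $\mathsf P=p_1\mathrm{Id}+p_2\mathsf J$, where $\mathsf J$ is a constant skew matrix and $p_1=\epsilon/(\epsilon^2+f^2)>0$. The form of $-L_1$ on $V$ is $\mathfrak h+\mathfrak k$, where
$$\mathfrak h(\xi,\psi)=a(\xi,\psi)-R(p_1\nabla\Gamma\xi,\nabla\psi),\qquad\mathfrak k(\xi,\psi)=-R(p_2\mathsf J\nabla\Gamma\xi,\nabla\psi).$$
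The form $\mathfrak h$ is Hermitian and $\mathfrak k$ is skew-Hermitian.

Let $L^0$ be the self-adjoint operator of $-\mathfrak h$, with eigenvalues $\sigma_1^0\ge\sigma_2^0\ge\cdots$. By (6.3), $-\mathfrak h(\xi,\xi)\ge(cRk-Ck^2)\|\xi\|^2$ on $\mathcal U_k\otimes e_1$. Also $\mathfrak h\le a$, because $\Gamma\ge0$. Min–max and (6.2) give, for some $c_0>0$,
$$\sigma_j^0\ge c_0R^2\quad(j\le c_0R),\qquad\sigma_j^0\ge-Cj^{\rho-1}\quad(j\ge1). \tag{7.1}$$

*Step 2: the skew part.* Take $\Theta=C_0R^2$, with $C_0$ so large that
$$\|\xi\|_R^2:=\mathfrak h(\xi,\xi)+\Theta\|\xi\|^2\ge c\|\xi\|_V^2+\tfrac12\Theta\|\xi\|^2 .$$
The interpolation, trace and Agmon inequalities give
$$\|\nabla\psi\|+\|\nabla\psi\|_{L^2(\Sigma)}\le CR^{-1/4}\|\psi\|_R,\qquad\sup_{\bar\Omega}|\Gamma\xi|\le CR^{-1/2}\|\xi\|_R. \tag{7.2}$$

Let $\mathcal K$ be the skew-adjoint operator representing $\mathfrak k$ on the Hilbert space $(V,\|\cdot\|_R)$. In $\mathfrak k$, integrate by parts to remove the gradient from $\Gamma\xi$. No second derivative of $\psi$ appears, because $\nabla\cdot(\mathsf J\nabla\psi)=0$. By (7.2),
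$$\|\mathcal K\xi\|_R\le CR^{3/4}\big(\|\Gamma\xi\|+\|\Gamma\xi\|_{L^2(\Sigma)}\big).$$

For an orthonormal basis $\{\xi_i\}$ of $(V,\|\cdot\|_R)$, the second bound in (7.2) gives $\sum_i|\Gamma\xi_i(x,z)|^2\le C/R$ at every point of $\bar\Omega$. Integrating over $\Omega$ and over $\Sigma$, we obtain the Hilbert–Schmidt bound $\|\mathcal K\|_{HS}^2\le CR^{1/2}$.

Let $\iota:(V,\|\cdot\|_R)\to L^2$ be the inclusion, so that $\Theta\|\iota\|^2\le2$. Then
$$\mathcal R:=\Theta(\Theta-L_1)^{-1}=\Theta\,\iota(1+\mathcal K)^{-1}\iota^*,\qquad\mathcal R^0:=\Theta(\Theta-L^0)^{-1}=\Theta\,\iota\iota^* .$$
Since $\|(1+\mathcal K)^{-1}\|\le1$, it follows that $\|\mathcal R-\mathcal R^0\|_{HS}^2\le CR^{1/2}$.

*Step 3: comparison of the spectra.* Let $m=\lfloor\eta R^{3/\rho}\rfloor$, where $0<\eta\le1$ will be chosen below. By (7.1), the eigenvalues $\zeta_j^0=\Theta/(\Theta-\sigma_j^0)$ of $\mathcal R^0$ are at least $1/2$ for $j\le m$ and large $R$.

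We use Kahan's inequality [Kah]. If $\mathsf M^0$ is a Hermitian matrix and $\mathsf M$ is any matrix of the same size, their eigenvalues can be paired so that the sum of the squared distances is at most $2\|\mathsf M-\mathsf M^0\|_{HS}^2$.

Apply it to the compressions of $\mathcal R$ and $\mathcal R^0$ to the span of the first $n$ eigenvectors of $\mathcal R^0$. Letting $n\to\infty$ along a subsequence, we obtain numbers $\zeta_1,\dots,\zeta_m$ with
$$\sum_{j\le m}|\zeta_j-\zeta_j^0|^2\le CR^{1/2}.$$
The compressions of $\mathcal R$ converge to $\mathcal R$ in norm. So the nonzero $\zeta_j$ are eigenvalues of $\mathcal R$, each repeated at most as often as its multiplicity.

Call $j\le m$ *good* if $|\zeta_j-\zeta_j^0|\le1/4$. All but $O(R^{1/2})$ indices are good. For good $j$, the number $\sigma_j=\Theta(1-1/\zeta_j)$ is an eigenvalue of $L_1$, and $|\sigma_j-\sigma_j^0|\le8\Theta|\zeta_j-\zeta_j^0|$. Hence
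$$\sum_{j\ \mathrm{good}}|\sigma_j-\sigma_j^0|^2\le CR^{9/2}.$$

For large $R$ we have $c_0R\le m$. By (7.1), all but $O(R^{1/2})$ of the indices $j\le c_0R$ are good and satisfy $\operatorname{Re}\sigma_j>0$. By (7.1), the Cauchy–Schwarz inequality and $3/\rho\le3/2$,
$$\sum_{j\ \mathrm{good}}\operatorname{Re}\sigma_j\ge\tfrac12c_0^2R^3-Cm^\rho-Cm^{1/2}R^{9/4}\ge\big(\tfrac12c_0^2-C\eta^\rho-C\eta^{1/2}\big)R^3 .$$
This is positive for a small fixed $\eta$. ∎

**The equilibrium.** For each large $R$, choose $\vartheta\in C_c^\infty(I)$ so close to $1$ in $L^2(I)$ that $\|\vartheta\|_{L^2}\asymp1$ and the conclusion of Lemma 4 holds for $L_\vartheta$. Put
$$\bar T(z)=R\int_0^z\vartheta,\qquad Q=-K_vR\,\vartheta',\qquad T^*=0 .$$
Then $\bar T$ is an equilibrium with zero velocity, and its linearization is $L_\vartheta$. Since $F=a(\bar T,\cdot)$, we have $G\asymp\|\bar T\|_V\asymp R$.

**Lyapunov dimension.** Let $k$ be at most the size of the system in Lemma 4. Its $k$ largest real parts have positive sum. So $\|\wedge^kS'(t,\bar T)\|$ grows exponentially, and $q_k>0$. Hence $d_L\ge cG^{3/\rho}$.

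**Hausdorff dimension.** Interpolation and $\Lambda\le CA$ give
$$\|T\|_{3/2,1}\le C\|A^{3/8}\Lambda^{1/2}T\|\le C\|A^{7/8}T\|.$$
By (3.7), the nonlinearity is a bounded quadratic map from $\operatorname{dom}A^{7/8}$ to $L^2$. The equation is therefore semilinear parabolic with a smooth nonlinearity.

For such equations the strong unstable manifold theorem holds ([BV, Ch. 5], [He, Chs. 5–6]). If the linearization at an equilibrium has compact resolvent and $n$ eigenvalues with positive real part, there is a Lipschitz graph over a ball in their $n$-dimensional spectral subspace whose points lie on orbits tending to the equilibrium as $t\to-\infty$. Hyperbolicity is not required.

These orbits are complete and bounded, so the graph lies in $\mathcal A$. The spectral projection is bounded on $L^2$, so $\dim_H\mathcal A\ge n\ge cG$. ∎
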